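\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acoord}{\texttt{ACOORD}}
\newcommand{\Bcoord}{\texttt{BCOORD}}
\newcommand{\Ccoord}{\texttt{CCOORD}}
\newcommand{\Dcoord}{\texttt{DCOORD}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf A short analysis of an almost ideal coordination mechanism\\
for unrelated machine scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The coordination mechanism \Dcoord\ of Caragiannis and Fanelli schedules
selfish jobs on $m$ unrelated machines. It is local and anonymous, and it
induces potential games with price of anarchy $O(\log m)$ and price of
stability $O(1)$. We give a short, self-contained proof of this theorem.
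Comparing an equilibrium directly with an assignment of minimum makespan
reduces the price of anarchy bound to an inequality in one variable. The
auxiliary norm-optimal assignment, the convexity arguments, and the Minkowski
inequality of the original analysis all become unnecessary.
\end{abstract}

\section{Introduction}\label{sec:intro}

In selfish scheduling on {\em unrelated machines}, each of $n$ players owns a
job and sends it to one of $m$ machines. The processing time of a job may vary
arbitrarily from machine to machine, and its owner cares only about when it
completes. The designer of the system cannot choose the assignment. What the
designer can do is announce a {\em coordination mechanism} \cite{CKN09}, that
is, a rule by which each machine schedules the jobs it receives. The rule may
preempt and delay jobs. It is {\em local} if a machine consults only the
parameters of its own jobs, and {\em anonymous} if it makes no use of job IDs.

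Once the mechanism is fixed, the players face a game. An assignment is an
{\em equilibrium} if no job can finish earlier by moving alone to another
machine. Equilibria certainly exist when the game has a {\em potential
function}, a function of the assignment whose change under any single move has
the same sign as the change in the mover's completion time. The quality of an
equilibrium is its largest completion time divided by the optimal makespan.
The worst value of this ratio over the equilibria is the {\em price of anarchy}
(PoA) and the best is the {\em price of stability} (PoS).

The study of such mechanisms on unrelated machines begins with Immorlica et
al.~\cite{ILMS09}. Azar et al.~\cite{AFJ+15} obtained price of anarchy
$O(\log m)$ with a local mechanism whose games may have no equilibria, and
$O(\log^2 m)$ with one that induces potential games. Caragiannis \cite{C13}
designed three further mechanisms, \Acoord, \Bcoord, and \Ccoord, which offer
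different combinations of efficiency, anonymity, and existence of a potential;
see Table~\ref{tab}. Abed and Huang \cite{AH12} proved a lower bound of
$\Omega(\log m/\log\log m)$ on the price of anarchy of deterministic
mechanisms. Caragiannis and Fanelli \cite{CF} then introduced \Dcoord, which is
anonymous, has a potential, and achieves logarithmic price of anarchy together
with constant price of stability. Their theorem is the subject of this paper.

\begin{table}[ht]
\centering
\caption{Guarantees of \Dcoord\ and of its closest predecessors.}
\label{tab}
\smallskip
\begin{tabular}{llllll}
\hline
Mechanism & Anonymous & Potential & PoA & PoS & Source\\
\hline
\Acoord & No  & Yes & $O(\log m)$ & $O(\log m)$ & \cite{C13}\\
\Bcoord & Yes & No  & $O(\log m/\log\log m)$ & -- & \cite{C13}\\
\Ccoord & Yes & Yes & $O(\log^2 m)$ & $O(\log m)$ & \cite{C13}\\
\Dcoord & Yes & Yes & $O(\log m)$ & $O(1)$ & \cite{CF}\\
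\hline
\end{tabular}
\end{table}

The hard step in \cite{CF} is the bound on the machine loads at an arbitrary
equilibrium (Lemma~10 there\footnote{Statement numbers refer to the May 2016
arXiv version of \cite{CF}.}). Its proof lets every job deviate to an auxiliary
assignment that minimizes the $\ell_{d+1}$-norm of the loads, where $d$ is the
parameter of the mechanism. Jobs that are already in place need a separate
convexity argument. The costs of the deviations are added up with a second
convexity lemma, the two assignments are separated with the Minkowski
inequality, and a comparison of norms leads back to the makespan. The analyses
of \Acoord\ and \Bcoord\ in \cite{C13} also rest on convexity and the Minkowski
inequality.

Our contribution is a proof that needs none of these steps. We let the jobs
deviate to an assignment of optimal makespan, scaled to $1$. No job is larger
than $1$ there, so the cost of a deviation has a bound that is {\em linear} in
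the size of the job, and such bounds add up at once. For the equilibrium loads
$L_1,\dots,L_m$, the result is
\[
\sum_j L_j^{d+1}\le d\sum_j (L_j+1)^d .
\]
A machine with load at least $3d$ contributes at least twice as much to the
left side as to the right, and this gives the bound. In addition, all the
algebraic facts we need about \Dcoord\ are read off a single polynomial in two
variables. The proof of the theorem uses only the multinomial theorem and the
inequality $1+z\le e^z$.

Several ingredients are borrowed. The mechanism, its potential, and the facts
in Lemma~\ref{lem:cost} are from \cite{CF}; we prove them again so that nothing
is assumed. We also keep two short steps from \cite{CF}: the use of a potential
minimizer for the price of stability, a method due to Anshelevich et
al.~\cite{ADK+08}, and the deviation of a job to its fastest machine, which
already appears in \cite{C13}. Scaling the optimal makespan to $1$ in order to
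linearize costs is familiar from online load balancing \cite{AAF+97}. Bounding
$(x+y)^d$ according to whether $x$ exceeds a multiple of $dy$ is a device from
the analysis of the greedy algorithm by Awerbuch et al.~\cite{AAG+95}, and
summing deviations and absorbing a fraction of the equilibrium cost is the
usual pattern of smoothness proofs \cite{R15}. We claim only that these
standard tools, put together as below, suffice for \Dcoord.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:dcoord} defines
the mechanism and shows that it is feasible and has a potential.
Section~\ref{sec:bounds} proves the two bounds.

\section{Definitions and notation}\label{sec:prelim}

Job $u$ has processing time $w_{u,j}>0$ on machine $j$, and
$w_u=\min_j w_{u,j}$. An infinite processing time means that the machine is not
available to the job. Every job has at least one available machine and chooses
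only among these, so all quantities below are finite.

The {\em load} of a set $U$ of jobs on machine $j$ is
$L_j(U)=\sum_{u\in U}w_{u,j}$. An assignment is written $N=(N_1,\dots,N_m)$,
where $N_j$ is the set of jobs on machine $j$, and its {\em makespan} is
$\max_j L_j(N_j)$. We fix an assignment $N^*$ of minimum makespan.

A mechanism is specified by the completion time $\cP_j(u,U)$ of each job
$u\in U$ when machine $j$ receives the set $U$. If $\cP_j(u,U)\ge L_j(U)$ for
all $u\in U$, these completion times are {\em feasible}: the machine can run
every job $u$ from time $0$ at rate $w_{u,j}/\cP_j(u,U)$, since the rates sum
to at most $1$.

\section{The mechanism \Dcoord\ and its potential}\label{sec:dcoord}

Fix an integer $d\ge2$. For $u\in U$, the mechanism \Dcoord\ \cite{CF} sets
\[
\cP_j(u,U)=\left(\frac{\Lambda_{u,j}(U)}{w_u}\right)^{1/d},
\qquad\text{where}\qquad
\Lambda_{u,j}(U)=\sum_{\tau}\gamma(\tau)\prod_{v\in U}w_{v,j}^{\tau_v}.
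\]
Here $\tau=(\tau_v)_{v\in U}$ ranges over the vectors of non-negative integers
with sum $d+1$ and $\tau_u\ge1$. The coefficient $\gamma(\tau)$ is $1$ if some
entry of $\tau$ equals $d+1$, and is $d\cdot d!/\prod_v\tau_v!$ otherwise. The
mechanism is evidently local and anonymous. The next lemma contains everything
we need to know about $\Lambda$.

\begin{lemma}\label{lem:cost}
Let $u\in U$, $w=w_{u,j}$, and $L=L_j(U)$. Then
\begin{enumerate}
\item[(a)] $(d+1)\Lambda_{u,j}(U)=d\left(L^{d+1}-(L-w)^{d+1}\right)+w^{d+1}$;
\item[(b)] $wL^d\le\Lambda_{u,j}(U)\le d\,wL^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=L-w$ be the load of the other jobs, and group the terms of
$\Lambda_{u,j}(U)$ by $t=\tau_u$. The only term with $t=d+1$ is $w^{d+1}$. For
$1\le t\le d$, no entry of $\tau$ equals $d+1$, and the multinomial theorem
sums over the exponents of the other jobs:
\begin{equation}\label{eq:poly}
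\Lambda_{u,j}(U)=w^{d+1}+\sum_{t=1}^{d}c_t\,w^t x^{d+1-t},
\qquad c_t=\frac{d\cdot d!}{t!\,(d+1-t)!}.
\end{equation}
Writing $c_t=\frac{d}{d+1}\binom{d+1}{t}$ shows that the sum over $t$ is
$\frac{d}{d+1}(L^{d+1}-x^{d+1}-w^{d+1})$, which gives (a). Writing
$c_t=\frac dt\binom{d}{t-1}$, with $1\le\frac dt\le d$, and comparing with
$wL^d=w^{d+1}+\sum_{t=1}^{d}\binom{d}{t-1}w^tx^{d+1-t}$ gives (b).
\end{proof}

\begin{theorem}\label{thm:potential}
The completion times of \Dcoord\ are feasible, and the induced game has the
potential function
\[
\Phi(N)=\sum_j\Big(d\,L_j(N_j)^{d+1}+\sum_{u\in N_j}w_{u,j}^{d+1}\Big).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cost}(b) and $w_{u,j}\ge w_u$ give $\cP_j(u,U)\ge L_j(U)$. By
Lemma~\ref{lem:cost}(a), placing job $u$ on a machine where it completes at
time $P$ adds $(d+1)w_uP^d$ to $\Phi$. A move that changes its completion time
from $P$ to $Q$ therefore changes $\Phi$ by $(d+1)w_u(Q^d-P^d)$, which has the
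sign of $Q-P$.
\end{proof}

\section{Bounding the inefficiency of equilibria}\label{sec:bounds}

Multiplying all processing times by a constant multiplies all completion times
by the same constant, so we may assume that $N^*$ has makespan $1$. For an
equilibrium $N$, write $L_j=L_j(N_j)$ and $S=\sum_jL_j^{d+1}$.

A job $u\in N_j$ gains nothing by choosing any available machine $k$, the case
$k=j$ included. Since $w_u$ does not depend on the machine, this fact and
Lemma~\ref{lem:cost}(b) give
\begin{equation}\label{eq:dev}
\Lambda_{u,j}(N_j)\le\Lambda_{u,k}(N_k\cup\{u\})
\le d\,w_{u,k}\,(L_k+w_{u,k})^d .
\end{equation}
We first bound $S$ at an arbitrary equilibrium.

\begin{lemma}\label{lem:any}
Every equilibrium satisfies $S\le m(3d)^{d+1}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cost}(b), and then (\ref{eq:dev}) with $k$ the machine of
$u$ in $N^*$. The jobs of $N^*_k$ have total processing time at most $1$ on
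machine $k$, so
\[
S=\sum_j\sum_{u\in N_j}w_{u,j}L_j^d
\le\sum_j\sum_{u\in N_j}\Lambda_{u,j}(N_j)
\le d\sum_k\sum_{u\in N^*_k}w_{u,k}(L_k+1)^d
\le d\sum_k(L_k+1)^d .
\]
Let $y_k=\max\{L_k,3d\}$. As $(1+1/y_k)^d\le e^{1/3}<3/2$, we have
\[
d(L_k+1)^d\le\frac{3d}{2}\,y_k^d\le\frac12\,y_k^{d+1}
\le\frac12\left(L_k^{d+1}+(3d)^{d+1}\right).
\]
Hence $S\le\frac12S+\frac12m(3d)^{d+1}$.
\end{proof}

The potential singles out a better equilibrium.

\begin{lemma}\label{lem:best}
Some equilibrium satisfies $S\le\frac{d+1}{d}\,m$.
\end{lemma}

\begin{proof}
An assignment $N$ that minimizes $\Phi$ is an equilibrium by
Theorem~\ref{thm:potential}. Each machine contributes at most $d+1$ to
$\Phi(N^*)$, so $dS\le\Phi(N)\le\Phi(N^*)\le(d+1)m$.
\end{proof}

It remains to pass from loads to completion times.

\begin{theorem}[{\cite[Theorem 12]{CF}}]\label{thm:main}
With $d=\Theta(\log m)$, \Dcoord\ has price of anarchy $O(\log m)$ and price of
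stability $O(1)$.
\end{theorem}

\begin{proof}
Let $N$ be an equilibrium and $u\in N_j$. Use (\ref{eq:dev}) with a machine $k$
for which $w_{u,k}=w_u$. Since $w_u\le1$ and $L_k^{d+1}\le S$,
\begin{equation}\label{eq:time}
\cP_j(u,N_j)\le d^{1/d}(L_k+w_u)\le d^{1/d}\left(S^{\frac1{d+1}}+1\right).
\end{equation}
Lemmas~\ref{lem:any} and~\ref{lem:best} now give, for every $d\ge2$,
\[
\mathrm{PoA}\le d^{1/d}\left(3d\,m^{\frac1{d+1}}+1\right),
\qquad
\mathrm{PoS}\le d^{1/d}\left(\Big(\tfrac{d+1}{d}\,m\Big)^{\frac1{d+1}}+1\right).
\]
Finally, $d^{1/d}<3/2$ always, and $m^{1/(d+1)}=O(1)$ when $d=\Theta(\log m)$.
\end{proof}

For instance, $d=\max\{2,\lceil\log_2m\rceil\}$ gives $\mathrm{PoA}\le9d+3/2$
and $\mathrm{PoS}\le9/2$. The proof is complete at this point. We close with
two remarks on the constants, neither of which is needed for the theorem.

\begin{remark}
The explicit bounds inside the proof in \cite{CF} are the two above, with
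$(d+1)/\ln2$ in place of $3d$. The same summation also yields that constant.
Let $f(x)$ be the polynomial in (\ref{eq:poly}) at $w=1$. It has degree $d$ and
non-negative coefficients, and $f(x)\le(x+1)^{d+1}-x^{d+1}$ for $x\ge0$ by
Lemma~\ref{lem:cost}(a). When $w_{u,k}\le1$, equation (\ref{eq:poly}) gives
$\Lambda_{u,k}(N_k\cup\{u\})\le w_{u,k}f(L_k)$. Summing as in
Lemma~\ref{lem:any}, we get $S\le\sum_kf(L_k)$. Put $A=(S/m)^{1/(d+1)}$. The
power mean inequality states that $\frac1m\sum_kL_k^t\le A^t$ for
$1\le t\le d+1$, and so
\[
A^{d+1}\le f(A)\le(A+1)^{d+1}-A^{d+1}.
\]
Thus $2\le(1+1/A)^{d+1}\le e^{(d+1)/A}$, that is, $A\le(d+1)/\ln2$.
\end{remark}

\begin{remark}
The price of stability can be brought arbitrarily close to $1$. Let $M$ be the
makespan of an equilibrium $N$ and let $u\in N_j$. If $w_u\ge M/d$, then
Lemma~\ref{lem:cost}(b) and $w_{u,j}\le M$ give $\cP_j(u,N_j)^d\le d^2M^d$. If
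$w_u<M/d$, the first inequality of (\ref{eq:time}) gives
$\cP_j(u,N_j)^d\le ed\,M^d$. In both cases $\cP_j(u,N_j)\le(d+1)^{2/d}M$, so
Lemma~\ref{lem:best} yields
\[
\mathrm{PoS}\le(d+1)^{2/d}(2m)^{\frac1{d+1}}.
\]
For fixed $\varepsilon>0$ and $d=\lceil\varepsilon^{-1}\ln m\rceil$, this is
$e^{\varepsilon}+o(1)$ as $m\to\infty$, while the price of anarchy remains
$O(\log m)$.
\end{remark}

\end{document}
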